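\documentclass[reprint,onecolumn,tightenlines,prd,nofootinbib,eqsecnum]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\result}[2]{\par\medskip\noindent\textbf{Result #1.}\ \textit{#2}\par\medskip}

\begin{document}
\title{Optimal limits on the accelerated expansion of anisotropic $D$-dimensional FRW spacetime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study $D=d+4$ dimensional cosmologies in which the 3D space and the extra dimensions have independent scale factors. Middleton, Brouse and Jackson solved the flat model for one fluid, found an early accelerated epoch for $d=1$, and left open whether it lasts long enough to replace scalar-field inflation. We show that it lasts at most half an $e$-fold in a radiation-dominated universe, and that no choice of $d$ or of the higher-dimensional pressure can supply the missing expansion. For arbitrary matter with $\rho\geq0$ and $p\geq w_0\rho$, where $w_0>-1/3$, we find in closed form the least upper bound on the number of $e$-folds in an accelerated epoch that can evolve into a standard expanding universe. For $w_0=1/3$ it rises from $\pi/2$ at $d=1$ to $5\sqrt3\,\pi/12$ as $d\to\infty$. We also find the least upper bound under the dominant energy condition, and the least upper bound when all symmetry is dropped and the spatial curvature is non-negative. For $w_0=1/3$ the latter is below $\pi$ in every dimension. In addition, we extend the exact solution from one fluid to a class of mixtures with any number of components, which for every $d$ includes a universe containing radiation, matter and vacuum energy together.
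\end{abstract}

\maketitle

\section{Introduction}\label{intro}

The idea that space has more than three dimensions entered general relativity with Kaluza and Klein, who obtained electromagnetism from the geometry of a fifth coordinate \cite{KK}. In a cosmological setting the size of the additional dimensions becomes a dynamical variable. Chodos and Detweiler observed in 1980 that the vacuum field equations allow it to shrink while the 3D space grows \cite{Chodos}. At about the same time, Guth showed that an early period of accelerated expansion would account for the uniformity and flatness of the observed universe \cite{Guth}. For this purpose the scale factor must typically grow by some sixty $e$-folds, after which the acceleration must stop. It was natural to ask whether moving extra dimensions could do this without an inflaton.

The first such models were filled with radiation and had a recollapsing internal sphere \cite{spheres}. Hu, Turner and Weinberg later showed that a varying Planck mass, which is the 4D description of a varying internal volume, cannot solve the horizon problem adiabatically \cite{HTW}. Levin found vacuum solutions in which the 3D space inflates without limit, but on a branch that does not connect to our universe \cite{Levin}. She also showed that sufficient inflation requires the scale factor of the 4D Einstein frame to accelerate \cite{Levin2}. Subsequent work has concentrated on that frame. There one finds transient acceleration \cite{TW}, $e$-fold limits that follow from energy conditions and restrictions on the metric \cite{Wesley}, ways around such limits \cite{KP,RT}, and a recent theorem excluding future horizons \cite{Tonioni}. These results do not limit the growth of the 3D scale factor of the $D$-dimensional metric itself, which can accelerate while the Einstein frame decelerates.

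Exact solutions have a parallel history. Ivashchuk and Melnikov integrated the equations for one anisotropic fluid on a product of Ricci-flat spaces \cite{IM}. Further integrable cases include mixtures related to Toda lattices \cite{GIM}, certain two-component models \cite{GM}, and fluids with special variable equations of state \cite{AGM}. Building on the dynamical compactification of Mohammedi \cite{Mohammedi} and on a 5D study by Middleton and Stanley \cite{MS}, Middleton, Brouse and Jackson \cite{MBJ} analyzed a single fluid with constant equation of state (EoS) parameters $w$ and $v$ in the 3D and higher-dimensional spaces. For $d=1$ and $v<0$ they found a solution that accelerates at early times, even for radiation, and then decelerates. They proposed it as a possible alternative to scalar-field inflation and left the number of $e$-folds for future numerical work.

In this paper we answer that question analytically and then answer it for general matter. The 5D radiation solution of Ref.~\cite{MBJ} accelerates for exactly $(1+v)^{-1}\ln[(1-v)/(1+v^2)]\leq1/2$ $e$-folds. Our main result is that a limit of this kind holds for every $d$ and for all matter with $\rho\geq0$ and $p\geq w_0\rho$, where $-1/3<w_0<1$. The matter may have any number of interacting components, and the higher-dimensional pressure may be any function of time. Every accelerated epoch that can evolve into a standard expanding universe has fewer than
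\begin{equation}\label{main}
N_{\max}=\frac{2\sigma}{(1+3w_0)\lambda}\left[\arctan\lambda+\arctan\frac{\lambda}{\sigma}\right],
\qquad \sigma\equiv\sqrt{\frac{3d}{d+2}},\qquad \lambda\equiv\sqrt{\frac{3(1-w_0)}{1+3w_0}}
\end{equation}
$e$-folds, and no smaller constant will do. We also obtain the optimal constant under the dominant energy condition. For spacetimes with no symmetry and non-negative spatial curvature, the optimal constant is $N_{\max}+\sigma/2$. To our knowledge these bounds are new. The Einstein-frame variables and the distinction between two branches are taken from Refs.~\cite{HTW,Levin,Levin2}.

As a second result, we integrate the field equations for a class of mixtures with arbitrarily many components. It contains every single-fluid solution of Ref.~\cite{MBJ}, and it describes early acceleration, deceleration and late acceleration within one exact solution.

Section~\ref{frame} sets out the model, and Sec.~\ref{eff} recasts it in an effective 4D form. In Sec.~\ref{multi} we obtain the multi-fluid solution and count the $e$-folds of the 5D scenario. In Sec.~\ref{bounds} we derive the optimal bounds for the flat model. Section~\ref{horizon} turns to the horizon and flatness problems, including single fluids with $w\leq-1/3$, and Sec.~\ref{conclusion} concludes. The treatment without symmetry is given in Appendix~\ref{GT}.

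\section{$D$-dimensional FRW cosmology with a general source}\label{frame}

We use units with $8\pi G_D=c=1$ and take the metric and stress-energy tensor to be
\begin{align}
\dd s^2&=-\dd t^2+a^2(t)\left(\dd r^2+r^2\dd\Omega_2^2\right)+b^2(t)\left(\dd y_1^2+\dots+\dd y_d^2\right),\label{metric}\\
T_A{}^B&=\mathrm{diag}\left[-\rho,p,p,p,p_d,\dots,p_d\right],
\end{align}
with $d\geq1$. Any cosmological constant is included in $T_A{}^B$. In terms of $H\equiv\dot a/a$ and $K\equiv\dot b/b$, the Einstein equations read
\begin{align}
\rho&=3H^2+3dHK+\tfrac12d(d-1)K^2,\label{rho}\\
p&=-\left[2\dot H+3H^2+d\dot K+\tfrac12d(d+1)K^2+2dHK\right],\label{p}\\
p_d&=-\left[3\dot H+6H^2+(d-1)\dot K+\tfrac12d(d-1)K^2+3(d-1)HK\right].\label{pd}
\end{align}
They imply the conservation law $\dot\rho+3H(\rho+p)+dK(\rho+p_d)=0$. Where $\rho>0$ we write
\begin{equation}
w\equiv\frac{p}{\rho},\qquad v\equiv\frac{p_d}{\rho},\qquad q\equiv\frac{1+3w}{2}.
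\end{equation}
These are arbitrary functions of time unless stated otherwise. By an \textit{accelerated epoch} we mean an interval $t_1<t<t_2$ on which $\dot a>0$ and $\ddot a>0$. Its number of $e$-folds is $N\equiv\int_{t_1}^{t_2}H\,\dd t$.

\section{Effective 4D form of the field equations}\label{eff}

The number of extra dimensions enters what follows only through the parameter $\sigma$ of Eq.~(\ref{main}), which satisfies $1\leq\sigma<\sqrt3$ and equals one for $d=1$. We define
\begin{equation}\label{Echi}
E\equiv H+\frac d2K,\qquad \chi\equiv\frac{dK}{2\sigma},\qquad V\equiv a^3b^d,
\end{equation}
so that $H=E-\sigma\chi$ and $\dot V/V=3E-\sigma\chi$. Here $E$ is the growth rate of the Einstein-frame scale factor $ab^{d/2}$, and $1/(aE)$ is the comoving Hubble radius of that frame. Using $12\chi^2=d(d+2)K^2$, we find that Eqs.~(\ref{rho})--(\ref{pd}) are equivalent to
\begin{align}
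\rho&=3\left(E^2-\chi^2\right),\label{e1}\\
\rho+3p&=-6\left(\dot E+HE\right)-12\chi^2,\label{e2}\\
\sigma\left(\rho-3p+2p_d\right)&=\frac{6}{V}\frac{\dd}{\dd t}\left(V\chi\right).\label{e3}
\end{align}
The higher-dimensional pressure appears only in the last of these.

Where $E\neq0$ we introduce expansion-normalized variables, as is customary in scalar-field cosmology \cite{CLW},
\begin{equation}\label{uQ}
u\equiv\frac{\chi}{E},\qquad Q\equiv-\frac{1}{aE^2}\frac{\dd(aE)}{\dd t}=2u^2+\frac{\rho+3p}{6E^2},
\end{equation}
and a time $\tau$ with $\dd\tau=E\,\dd t$, derivatives with respect to which are denoted by a prime. For $\rho>0$ we have $|u|<1$, and Eqs.~(\ref{e1})--(\ref{e3}) become
\begin{align}
Q&=2u^2+q\left(1-u^2\right),\qquad \frac{E'}{E}=-\left(1-\sigma u+Q\right),\label{Eprime}\\
u'&=\left(1-u^2\right)\left[\sigma(1-q+v)-(2-q)u\right].\label{uprime}
\end{align}
These equations can also be read in reverse, in the spirit of Ref.~\cite{RT}. Choose any smooth functions $q(\tau)$ and $u(\tau)$ with $|u|<1$. Equation~(\ref{Eprime}) then gives $E>0$, and the scale factors follow from $H=E(1-\sigma u)$ and $K=2\sigma uE/d$. The result is an exact solution with $\rho>0$, whose parameter $v$ is fixed by Eq.~(\ref{uprime}).

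Differentiating $\dot a=aE(1-\sigma u)$ gives the identity on which our bounds rest,
\begin{equation}\label{acc}
\frac{\ddot a}{a}=-E\left(QH+\sigma\dot u\right).
\end{equation}
Substituting Eqs.~(\ref{Eprime}) and (\ref{uprime}), we may also write it as
\begin{equation}\label{acc2}
\frac{\ddot a}{aE^2}=2u(\sigma-u)-\left(1-u^2\right)\left[\sigma^2(1+v)-\left(\sigma^2-1\right)q\right].
\end{equation}

\subsection{The two branches}\label{branches}

A universe that expands with static extra dimensions has $E=H>0$. More generally, $E>0$ whenever the 4D Newton constant, which is proportional to $b^{-d}$, satisfies $\dot G/G<2H$. We call $E>0$ the \textit{expanding branch}.

A solution cannot enter this branch under either of two conditions. First, if $\rho>0$ then Eq.~(\ref{e1}) prevents $E$ from vanishing, whatever the pressures may be. Second, if $\rho+3p\geq0$ then Eq.~(\ref{e2}) gives
\begin{equation}\label{focus}
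\dot E\leq-E^2+\sigma\chi E-2\chi^2\leq-\left(1-\frac{\sigma^2}{8}\right)E^2\leq-\frac58E^2 .
\end{equation}
In that case $E$ never increases, and once it is negative it diverges within a time $8/(5|E|)$. Hence, if either condition holds up to a time at which standard cosmology applies, then $E>0$ at all earlier times.

For $d=1$ and $\rho>0$, the relation $H=E(1-u)$ shows that $H>0$ already implies $E>0$. For $d>1$ one can have $H>0$ with $E<0$. The inflating solutions of Ref.~\cite{Levin} are of this kind, which is why they have no exit.

\section{The multi-fluid solution}\label{multi}

In this section the source is a mixture of separately conserved fluids with constant parameters $(w_i,v_i)$ and total density $\rho>0$. Each component obeys $\rho_i=\rho_{i0}\,a^{-3(1+w_i)}b^{-d(1+v_i)}$. We introduce the coordinates
\begin{equation}
\xi\equiv\ln a+\frac d2\left(1-\frac1\sigma\right)\ln b,\qquad
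\eta\equiv\ln a+\frac d2\left(1+\frac1\sigma\right)\ln b,
\end{equation}
for which $\dot\xi=E-\chi$ and $\dot\eta=E+\chi$. Then $V^2\rho_i=\rho_{i0}\,e^{m_i\xi+\ell_i\eta}$, where
\begin{equation}\label{ml}
m_i\equiv\tfrac12\left[3(1-w_i)+\sigma(1-3w_i+2v_i)\right],\qquad
\ell_i\equiv\tfrac12\left[3(1-w_i)-\sigma(1-3w_i+2v_i)\right].
\end{equation}
Equations~(\ref{e1}) and (\ref{e2}) give $\dd(VE)/\dd t=V(\rho-p)/2$. Combining this with Eq.~(\ref{e3}), the field equations take the form
\begin{equation}\label{null}
3\dot\xi\dot\eta=\rho,\qquad
3\frac{\dd}{\dd t}\left(V\dot\xi\right)=V\sum_i\ell_i\rho_i,\qquad
3\frac{\dd}{\dd t}\left(V\dot\eta\right)=V\sum_im_i\rho_i .
\end{equation}
Since $\rho>0$, we have $\dot\xi\neq0$ and may use $\xi$ as the independent variable. The third equation then follows by differentiating $3(V\dot\xi)(V\dot\eta)=V^2\rho$ and using the second.

Now suppose there is a number $\ell\neq0$ such that each $\ell_i$ equals $\ell$ or $2\ell$. This leaves the $w_i$, and the number of components, unrestricted. With $Z\equiv e^{\ell\eta}$ we have
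\begin{equation}
V^2\rho=F_1Z+F_2Z^2,\qquad F_j(\xi)\equiv\sum_{i:\,\ell_i=j\ell}\rho_{i0}\,e^{m_i\xi}.
\end{equation}
Sources of this structure belong to the integrable types associated with Killing tensors of the Jacobi metric \cite{UJR}, but a direct integration is short. Let $W\equiv3V^2\dot\xi^2/Z^2$. The first two of Eqs.~(\ref{null}) become
\begin{equation}
\frac{\dd Z}{\dd\xi}=\frac{\ell\left(F_1+F_2Z\right)}{W},\qquad
\frac{\dd\left(WZ^2\right)}{\dd\xi}=2\ell\left(F_1Z+2F_2Z^2\right).
\end{equation}
Substituting the first into the second leaves $\dd W/\dd\xi=2\ell F_2$. The first is then linear in $Z$, with integrating factor $W^{-1/2}$.

\result{1}{If each $\ell_i$ equals $\ell$ or $2\ell$, with $\ell\neq0$, the general solution with $\rho>0$ is
\begin{gather}
W=c_1+2\ell\int F_2\,\dd\xi,\qquad Z=\sqrt W\left[c_2+\ell\int\frac{F_1}{W^{3/2}}\,\dd\xi\right],\label{sol}\\
a=e^{(1+\sigma)\xi/2}Z^{(1-\sigma)/(2\ell)},\qquad b^d=e^{-\sigma\xi}Z^{\sigma/\ell},\qquad
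t=c_3\pm\int\sqrt{\frac3W}\,\frac{a^3b^d}{Z}\,\dd\xi,\label{sol2}
\end{gather}
on any interval of $\xi$ where $W$, $Z$ and $\rho$ are positive.}

A second family follows by exchanging $(\xi,m_i)$ with $(\eta,\ell_i)$. Because $m_i+\ell_i=3(1-w_i)$, every single fluid with $w<1$ belongs to at least one of the two families. For one fluid the time integral is that of a binomial, which accounts for the hypergeometric function found in Ref.~\cite{MBJ}.

\subsection{Radiation, matter and vacuum energy in any dimension}

Vacuum energy, $w=v=-1$, has $\ell_i=3-\sigma$. Another fluid shares this value when
\begin{equation}
v_i=-1+\frac32(1+w_i)\left(1-\frac1\sigma\right),
\end{equation}
in which case $m_i=\sigma-3w_i$. This gives $v=1-2/\sigma$ for radiation and $v=(1-3/\sigma)/2$ for matter, and both values lie in $[-1,0)$. Taking $\ell=3-\sigma$, we have $F_2=0$ and $W=c_1$. After $c_2$ is rescaled,
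\begin{equation}\label{rml}
Z=c_2+\frac{3-\sigma}{c_1}\left[\rho_{r0}\frac{e^{(\sigma-1)\xi}}{\sigma-1}+\rho_{m0}\frac{e^{\sigma\xi}}{\sigma}+\rho_\Lambda\frac{e^{(3+\sigma)\xi}}{3+\sigma}\right],
\end{equation}
where the first term in the brackets is replaced by $\rho_{r0}\xi$ for $d=1$. Both scale factors are thus elementary functions of $\xi$ through all three eras.

\subsection{The special case of 5D}\label{5D}

For $d=1$ we have $\xi=\ln a$, $\eta=\ln(ab)$, $\ell_i=1-v_i$ and $m_i=2-3w_i+v_i$. Result~1 therefore covers any mixture with a common value $v\neq1$, and also any mixture of components with $v_i=0$ and $v_i=-1$. Equation~(\ref{pd}) reduces to
\begin{equation}\label{acc5}
\frac{\ddot a}{a}=-H^2-\frac{v\rho}{3}.
\end{equation}

Consider first one fluid with $v<0$. The solution proposed for inflation in Ref.~\cite{MBJ}, there called the $\alpha_+$ solution, is the one for which $b$ vanishes at a finite value $a=a_0$. By Eq.~(\ref{sol}) it has $(ab)^{1-v}\propto(a^m-a_0^m)/m$, so that $b\propto t$ and $a-a_0\propto t^{1-v}$ at early times. It follows that
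\begin{equation}
\frac{\rho}{3H^2}=\frac{\dd\eta}{\dd\xi}=\frac{m}{(1-v)\left[1-(a_0/a)^m\right]} .
\end{equation}
By Eq.~(\ref{acc5}), the expansion accelerates precisely when $[1-(a_0/a)^m]/m<-v/(1-v)$. If $1+v-3wv+v^2\leq0$ this holds forever. Otherwise the acceleration ends after
\begin{equation}\label{N5}
N=\frac{1}{2-3w+v}\,\ln\frac{1-v}{1+v-3wv+v^2}
\end{equation}
$e$-folds, where the case $m=0$ is understood as a limit. For radiation, the inequality $\ln z\leq z-1$ gives
\begin{equation}\label{half}
N=\frac{1}{1+v}\,\ln\frac{1-v}{1+v^2}\leq\frac{-v}{1+v^2}\leq\frac12\qquad(-1\leq v<0),
\end{equation}
with $N=1/2$ at $v=-1$. The 3D space therefore grows by at most a factor of $\sqrt e$, whatever the integration constants. Reference~\cite{MBJ} singles out $v=-1/3$, for which the early regime can extend from $10^{-43}\,$s to $10^{-35.5}\,$s. For this value the growth factor is $(6/5)^{3/2}\simeq1.31$. The many decades of time reflect the growth of $b$, while $a$ hardly changes.

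Next consider the mixture of Eq.~(\ref{rml}), for which all $v_i=-1$, and let $b$ vanish at $a_0=1$. The definition of $W$ gives $3a^4H^2=c_1Z=2\int_1^aa^3\rho\,\dd a$, and Eq.~(\ref{acc5}) becomes
\begin{equation}
3a^3\ddot a=\rho_{r0}\left(1-2\ln a\right)+\rho_{m0}\left(2-a\right)+\tfrac12\rho_\Lambda\left(1+a^4\right).
\end{equation}
For positive densities the right-hand side is positive for $1\leq a\leq\sqrt e$ and for large $a$. Its derivative with respect to $\ln a$ is $2\rho_\Lambda a^4-\rho_{m0}a-2\rho_{r0}$, which changes sign only once. If $17\rho_\Lambda<(4\ln2-2)\rho_{r0}$, the right-hand side is negative at $a=2$ and so has exactly two zeros. This solution thus has an early accelerated epoch, a decelerated era, and a final accelerated epoch, as envisaged in Ref.~\cite{MBJ}. The early epoch, however, ends before $a$ has doubled.

\section{The longest accelerated epoch}\label{bounds}

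We now return to general matter. Fix $w_0$ with $-1/3<w_0<1$, and define
\begin{equation}
q_0\equiv\frac{1+3w_0}{2},\qquad Q_0(u)\equiv q_0+(2-q_0)u^2 .
\end{equation}
Then $0<q_0<2$ and $\lambda^2=(2-q_0)/q_0$.

\subsection{Upper bound for arbitrary higher-dimensional pressure}\label{arb}

Consider an accelerated epoch on the expanding branch, during which $\rho\geq0$ and $p\geq w_0\rho$. Equations~(\ref{e1}) and (\ref{uQ}) give $|u|\leq1$ and $Q\geq Q_0(u)>0$, and $H>0$ requires $u<1/\sigma$. By Eq.~(\ref{acc}), the condition $\ddot a>0$ is
\begin{equation}\label{key}
H<-\frac{\sigma\dot u}{Q}.
\end{equation}
Hence $u$ decreases strictly throughout the epoch, and each $e$-fold uses up a definite part of its finite range. Replacing $Q$ by $Q_0$ and integrating, we obtain
\begin{equation}\label{Nint}
N<\sigma\int_{-1}^{1/\sigma}\frac{\dd u}{Q_0(u)}=\frac{\sigma}{q_0\lambda}\left[\arctan\lambda+\arctan\frac\lambda\sigma\right]=N_{\max}.
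\end{equation}

To see that the constant cannot be lowered, take a small $\epsilon>0$ and set $q=q_0$. Let $u$ run from $1/\sigma-\epsilon$ to $-1+\epsilon$ according to
\begin{equation}\label{extremal}
\sigma u'=-(1+\epsilon)(1-\sigma u)\,Q .
\end{equation}
As explained after Eq.~(\ref{uprime}), this defines an exact solution with $\rho>0$ and $p=w_0\rho$. Equation~(\ref{acc}) gives $\ddot a/a=\epsilon QEH>0$. The number of $e$-folds is $(1+\epsilon)^{-1}\sigma\int\dd u/Q_0$, taken over the stated range, and it tends to $N_{\max}$ as $\epsilon\to0$. We may afterwards bring $u(\tau)$ smoothly to zero and hold it there. The solution then ends as an ordinary decelerating 4D universe with static extra dimensions.

\result{2}{An accelerated epoch on the expanding branch with $\rho\geq0$ and $p\geq w_0\rho$ has $N<N_{\max}$, for any $p_d(t)$. For every $d$ and $w_0$ there are solutions, with an exit to standard 4D cosmology, for which $N$ is arbitrarily close to $N_{\max}$.}

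For $w_0=1/3$ we have $N_{\max}=\sigma[\pi/4+\arctan(1/\sigma)]$, which increases with $d$ from $\pi/2$ to $5\sqrt3\,\pi/12$. For general $w_0$, put $\lambda=\tan\phi$, so that $q_0=2\cos^2\phi$. Then $N_{\max}\leq\sigma\phi/(\sin\phi\cos\phi)$, and $\phi/\sin\phi<\pi/2$ gives
\begin{equation}\label{simple}
N_{\max}<\frac{\pi\sigma}{\sqrt{1+3w_0}} .
\end{equation}
The ratio of the two sides tends to one as $w_0\to-1/3$, so the restriction $w_0>-1/3$ cannot be removed. In any dimension, sixty $e$-folds require $1+3w<\pi^2/1200$ at some time during the epoch, and hence $w<-0.33$. This is essentially the negative 3D pressure that inflation requires in four dimensions.

\subsection{Upper bound under the dominant energy condition}\label{dec}

The solutions of Eq.~(\ref{extremal}) need $v<-1$ when $u$ is near $-1$. We now suppose that $\rho>0$, $w_0\leq w\leq1$ and $v\geq-1$, which includes all matter with $w\geq w_0$ that obeys the dominant energy condition. By Eq.~(\ref{acc2}), acceleration requires
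\begin{equation}\label{need}
\left(\sigma^2-1\right)q\left(1-u^2\right)>2u(u-\sigma).
\end{equation}
For $d=1$ this says that $u>0$, so the range of integration in Eq.~(\ref{Nint}) is halved. For $d>1$ it is equivalent to
\begin{equation}
Q>Q_1(u)\equiv\frac{2\sigma u(\sigma u-1)}{\sigma^2-1}.
\end{equation}
The function $Q_1$ is non-positive on $[0,1/\sigma]$. As $u$ decreases from zero it grows, passing $Q_0$ at $u=u_1$ and reaching the value $2$ at $u=u_2$, where
\begin{equation}
u_1=\frac{\sigma-\sqrt{\sigma^2+c(2+c)}}{2+c},\qquad c\equiv\left(\sigma^2-1\right)q_0,\qquad
u_2=\frac{1-\sqrt{4\sigma^2-3}}{2\sigma}.
\end{equation}
Since $Q_1(-1)>2=Q_0(-1)$, we have $-1<u_2<u_1<0$. The condition $w\leq1$ gives $Q\leq2$, so acceleration is confined to $u>u_2$. We now integrate Eq.~(\ref{key}) using $Q\geq Q_0$ above $u_1$ and $Q>Q_1$ below it. This gives $N<N_{\rm dom}$, where
\begin{equation}\label{Ndom}
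N_{\rm dom}=\frac{\sigma}{q_0\lambda}\left[\arctan\frac\lambda\sigma-\arctan(\lambda u_1)\right]
+\frac{\sigma^2-1}{2}\,\ln\frac{1-1/(\sigma u_1)}{1-1/(\sigma u_2)} .
\end{equation}
For $d=1$ we have $u_1=u_2=0$ and the last term is absent, so that $N_{\rm dom}=N_{\max}/2$.

This constant is also optimal. On a compact subinterval of $(u_2,1/\sigma)$, choose a smooth function $q(u)$ that satisfies Eq.~(\ref{need}) and $q_0<q<2$, and is uniformly close to the smallest value these conditions allow. Define $v(u)$ by
\begin{equation}
\sigma^2(1+v)=\left(\sigma^2-1\right)q+\frac{2u(\sigma-u)-\epsilon}{1-u^2}.
\end{equation}
At $\epsilon=0$ the right-hand side is positive by Eq.~(\ref{need}). It is less than $2\sigma^2$, because $q<2$ and because $\sigma u<1$ implies $u(\sigma-u)<1-u^2$. By compactness, $-1<v<1$ for all small $\epsilon>0$. Equation~(\ref{acc2}) now gives $\ddot a=\epsilon aE^2>0$, and Eq.~(\ref{acc}) gives $\sigma u'=-(1-\sigma u)Q-\epsilon$. The solution therefore crosses the whole subinterval while accelerating, and $N\to\sigma\int\dd u/Q$ as $\epsilon\to0$. By enlarging the subinterval and lowering $q$, we bring this integral as close to $N_{\rm dom}$ as we please.

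\result{3}{An accelerated epoch on the expanding branch with $\rho>0$, $w_0\leq w\leq1$ and $v\geq-1$ has $N<N_{\rm dom}$. This is the least upper bound even among solutions with $-1<w,v<1$.}

In 5D with $w_0=1/3$, the borderline solution for both Result~2 and Result~3 is elementary:
\begin{equation}
a=t,\qquad b=\frac{\sin(\ln t)}{t},\qquad \rho=3p=\frac{3\cot(\ln t)}{t^2},\qquad v=-\tan(\ln t).
\end{equation}
It has $\ddot a=0$ and begins at $t=1$. It reaches $v=-1$ after exactly $\pi/4$ $e$-folds and $\rho=0$ after exactly $\pi/2$. Table~\ref{tab} lists the bounds for several values of $d$.

\begin{table}[h]
\caption{Least upper bounds on the number of $e$-folds for $p\geq\rho/3$, evaluated from Eqs.~(\ref{Ndom}), (\ref{Nint}) and (\ref{Ngen}). A single 5D radiation fluid with constant $v$ gives at most $1/2$, by Eq.~(\ref{half}).}\label{tab}
\begin{ruledtabular}
\begin{tabular}{lcccc}
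 & $d=1$ & $d=2$ & $d=6$ & $d\to\infty$\\ \hline
Flat, dominant energy condition & $\pi/4$ & 1.155 & 1.508 & 1.766\\
Flat, arbitrary $p_d$ & $\pi/2$ & 1.801 & 2.060 & 2.267\\
No symmetry, non-negative curvature & $(\pi+1)/2$ & 2.413 & 2.810 & 3.133
\end{tabular}
\end{ruledtabular}
\end{table}

\section{The horizon and flatness problems}\label{horizon}

The preceding bounds apply to one epoch at a time, and one might hope to succeed with many short epochs. Moreover, the 5D solution of Sec.~\ref{5D} starts from $\dot a=0$, so $1/(aH)$ falls by an unlimited factor even though $a$ barely grows. Neither observation helps. The reason is the Einstein-frame obstruction of Refs.~\cite{HTW,Levin2}, which we state here in quantitative form.

\subsection{Matter with $p\geq w_0\rho$}

Suppose that $E>0$, $\rho\geq0$ and $p\geq w_0\rho$ from an initial time $t_i$ onward. Then Eq.~(\ref{uQ}) gives
\begin{equation}
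\frac{\dd}{\dd t}\frac{1}{aE}=\frac Qa\geq\frac{q_0}{a}.
\end{equation}
Since $H\leq(1+\sigma)E$, the 3D distance $L$ that light can cover after $t_i$ obeys
\begin{equation}\label{hor}
L(t)\equiv a(t)\int_{t_i}^t\frac{\dd s}{a(s)}\leq\frac{1}{q_0E},\qquad HL\leq\frac{2(1+\sigma)}{1+3w_0},
\end{equation}
however many accelerated epochs have occurred. Once the extra dimensions are at rest, we have $HL\leq2/(1+3w_0)$. This is the value for a 4D universe with $w=w_0$ that never accelerated.

A 3D curvature $k$ would add $3k/a^2$ to the right-hand side of Eq.~(\ref{e1}). As long as it is small, its importance is therefore measured by $|k|/(aE)^2$, and this quantity only grows. The decrease of $1/(aH)$ in the 5D solution shows only that $H$ was initially a small part of the total expansion rate.

\subsection{A single fluid with any equation of state}

It remains to consider the part of the domain $-1\leq w,v<1$ of Ref.~\cite{MBJ} in which $w\leq-1/3$. For constant $w$ and $v$, Eq.~(\ref{uprime}) reads
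\begin{equation}
u'=(2-q)\left(1-u^2\right)(u_*-u),\qquad u_*\equiv\frac{\sigma(1-q+v)}{2-q},
\end{equation}
so $u$ is monotonic. We take $E>0$ and recall that $[\ln(aE)]'=-Q$. If $q\geq0$ then $aE$ never increases. If $q<0$ then $Q=(2-q)(u^2-u_c^2)$, where $u_c\equiv\sqrt{-q/(2-q)}\leq1/\sqrt3<1/\sigma$.

When $|u_*|<u_c$, we have $u\to u_*$ as $\tau\to\infty$. Equation~(\ref{acc}) then gives $\ddot a/(aE^2)\to-Q(u_*)(1-\sigma u_*)>0$, with $H>0$, so the acceleration never ends. When $|u_*|\geq u_c$, the quantity $aE$ increases only while $u$ crosses $(-u_c,u_c)$, which it does at most once. The two signs of $u_*$ give the same integral, so we take $u_*\leq-u_c$. The total increase of $\ln(aE)$ is then at most
\begin{equation}
\int_{-u_c}^{u_c}\frac{u_c^2-u^2}{(1-u^2)(u-u_*)}\,\dd u\leq\int_{-u_c}^{u_c}\frac{u_c-u}{1-u^2}\,\dd u
=u_c\ln\frac{1+u_c}{1-u_c}\leq\frac{\ln(2+\sqrt3)}{\sqrt3}.
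\end{equation}
Equality holds for $w=-1$ and $v=\sqrt3/\sigma-2$, which lies in the domain, in the limit where $u$ crosses the whole interval.

\result{4}{For a single fluid with $\rho>0$ and constant $-1\leq w,v<1$, on the expanding branch and for any $d$, either the 3D space eventually accelerates without end, or $aE$ never increases by more than a factor of $(2+\sqrt3)^{1/\sqrt3}\simeq2.14$.}

Thus no single fluid in this domain can both end inflation and reduce $|k|/(aE)^2$ by as much as a factor of five.

\section{Conclusion}\label{conclusion}

We have determined how much accelerated expansion the motion of extra dimensions can produce. In the 5D radiation scenario of Ref.~\cite{MBJ} the answer is at most half an $e$-fold, which settles the question left open there. The shortfall does not come from using one fluid, constant EoS parameters or one extra dimension. While the 3D space accelerates, the normalized velocity $u$ of the internal space must decrease at a minimum rate per $e$-fold, and the integral of $\dd u/Q$ over its available range is finite. This gives the optimal bounds $N_{\max}$ and $N_{\rm dom}$ for the flat model. In Appendix~\ref{GT} the same argument gives the optimal bound $N_{\max}+\sigma/2$ without any symmetry.

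We have also extended the exact solution to mixtures with arbitrarily many components, subject to one condition on each $v_i$. In 5D it yields an explicit universe that accelerates, decelerates and accelerates again. The qualitative history proposed in Ref.~\cite{MBJ} is therefore realized exactly, although its first stage cannot serve as inflation.

The bounds assume classical Einstein gravity, and their hypotheses show what a longer epoch requires. One needs a 3D pressure near or below $-\rho/3$, a negative energy density, negative spatial curvature, or a passage from $E<0$ to $E>0$. Higher-dimensional inflation driven by a decaying vacuum energy is of the first kind and is not excluded.

\appendix
\section{General treatment without symmetry}\label{GT}

Let the metric be $\dd s^2=-\dd t^2+\gamma_{IJ}(t,X)\,\dd X^I\dd X^J$, with arbitrary dependence on all $d+3$ spatial coordinates, and follow one comoving worldline. Choose a spatial orthonormal frame that is parallel transported along it. Divide the frame into three vectors $e_i$ and $d$ vectors $e_\alpha$. When $\gamma$ is block diagonal, these can be taken to span the 3D and higher-dimensional directions at all times.

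Let $\Theta_{AB}$ and $\mathcal R_{AB}$ be the frame components of the extrinsic curvature $\frac12\partial_t\gamma$ and of the Ricci tensor of $\gamma$. Along the worldline we define
\begin{equation}
3H\equiv\sum_i\Theta_{ii},\qquad dK\equiv\sum_\alpha\Theta_{\alpha\alpha},\qquad
\mathcal R_3\equiv\sum_i\mathcal R_{ii},\qquad \mathcal R_d\equiv\sum_\alpha\mathcal R_{\alpha\alpha},
\end{equation}
together with $\rho\equiv T_{00}$, $3p\equiv\sum_iT_{ii}$ and $a\equiv\exp\int H\,\dd t$. We also set $\theta\equiv3H+dK$ and $\Sigma^2\equiv\mathrm{tr}\,\Theta^2-3H^2-dK^2$. The latter is non-negative by the Cauchy--Schwarz inequality. The quantities $E$, $\chi$ and $u$ are defined as before, and $Q\equiv-(\dot E+HE)/E^2$. Equation~(\ref{acc}) is purely kinematic and continues to hold.

\subsection{The bound}

In Gaussian normal coordinates the Hamiltonian constraint and the spacetime Ricci tensor $R_{AB}$ are given by \cite{Wald}
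\begin{equation}
2\rho=\theta^2-\mathrm{tr}\,\Theta^2+\mathcal R_3+\mathcal R_d,\qquad
R_{00}=-\dot\theta-\mathrm{tr}\,\Theta^2,\qquad
R_{AB}=\dot\Theta_{AB}+\theta\,\Theta_{AB}+\mathcal R_{AB},
\end{equation}
where $A$ and $B$ are spatial frame indices. The Einstein equations give $\rho+3p=2R_{00}-\sum_\alpha R_{\alpha\alpha}$. Equations~(\ref{e1}) and (\ref{e2}) are therefore replaced by
\begin{align}
3\left(E^2-\chi^2\right)&=\rho+\tfrac12\Sigma^2-\tfrac12\left(\mathcal R_3+\mathcal R_d\right),\label{g1}\\
-6\left(\dot E+HE\right)&=12\chi^2+\rho+3p+2\Sigma^2+\mathcal R_d .\label{g2}
\end{align}
Assume that along the worldline
\begin{equation}\label{hyp}
\rho\geq0,\qquad p\geq w_0\rho,\qquad \mathcal R_d\geq0,\qquad \mathcal R_3+\mathcal R_d\geq0 .
\end{equation}
The curvature conditions hold whenever the spatial Ricci tensor is non-negative. In particular they hold for a flat or closed 3D space times a torus, a Ricci-flat manifold or a product of spheres. Equation~(\ref{g2}) shows that Eq.~(\ref{focus}) remains valid, so $E>0$ at one time again implies $E>0$ earlier.

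Because $q_0<2$, we have $\rho+3p+2\Sigma^2\geq2q_0(\rho+\Sigma^2/2)$. The quantity $\rho+\Sigma^2/2$ is non-negative, and by Eq.~(\ref{g1}) it is at least $3E^2(1-u^2)$. Hence
\begin{equation}
Q\geq2u^2+q_0\max\left(1-u^2,0\right).
\end{equation}
Curvature now allows $u<-1$, but the integral over this additional range converges. Equation~(\ref{key}) gives
\begin{equation}\label{Ngen}
N<\sigma\int_{-1}^{1/\sigma}\frac{\dd u}{Q_0(u)}+\sigma\int_{-\infty}^{-1}\frac{\dd u}{2u^2}=N_{\max}+\frac\sigma2 .
\end{equation}
If $\mathcal R_3+\mathcal R_d=0$, then Eq.~(\ref{g1}) gives $|u|\leq1$ and the second term is absent. Shear alone therefore cannot improve on $N_{\max}$.

\subsection{Optimality}

Consider the worldline $r=0$ of the metric
\begin{equation}
\dd s^2=-\dd t^2+a^2(t)\,e^{-\kappa(t)r^2/2}\left(\dd r^2+r^2\dd\Omega_2^2\right)+b^2(t)\left(\dd y_1^2+\dots+\dd y_d^2\right),
\end{equation}
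with the stress-energy tensor defined by the Einstein equations. On this worldline $\Sigma=0$, $\mathcal R_d=0$ and $\mathcal R_3=6\kappa/a^2$.

Choose a smooth function $f(u)$ that exceeds $\max(1-u^2,0)$ everywhere by a positive amount less than $\epsilon$, and set $Q=2u^2+q_0f$. Let $u$ obey Eq.~(\ref{extremal}) from $1/\sigma-\epsilon$ down to $-1/\epsilon$. Determine $E$ from $E'/E=-(1-\sigma u+Q)$, and $a$ and $b$ as in Sec.~\ref{eff}. Finally, put $\kappa=a^2E^2(f-1+u^2)$, which is positive.

Equations~(\ref{g1}) and (\ref{g2}) then give $\rho=3E^2f>0$ and $p=w_0\rho$, so that Eq.~(\ref{hyp}) holds. The expansion accelerates as in Sec.~\ref{arb}, and $N=(1+\epsilon)^{-1}\sigma\int\dd u/Q$ tends to the right-hand side of Eq.~(\ref{Ngen}) as $\epsilon\to0$.

\result{5}{Along any comoving worldline on which Eq.~(\ref{hyp}) holds, an accelerated epoch with $E>0$ has $N<N_{\max}+\sigma/2$, and this is the least upper bound. For $w_0=1/3$ it is less than $\sqrt3\,(5\pi+6)/12<\pi$ for every $d$.}

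Some condition on the curvature is necessary, since negative curvature is known to permit eternal acceleration \cite{AH}. A simple example is the 5D vacuum solution with an open 3D space of unit curvature, $a=\sqrt{1+t^2}$ and $b=t/a$. It is an analytic continuation of the 5D Schwarzschild metric, and it has $E>0$ and $\ddot a=a^{-3}>0$ for all $t>0$.

\end{document}
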